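\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\P{{\mathbf P}}
\def\E{\mathcal{E}}
\newcommand{\F}{\mathbf{F}}

\title{Codes from elliptic quadrics and twisted Segre varieties\\ by counting roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Couvreur and Duursma showed that the evaluation codes on an elliptic quadric are extended BCH codes and determined their parameters.
We give a short proof of this theorem which needs neither results on cyclic codes nor a group action.
One count of the roots of a binary form gives both the dimension and a lower bound on the minimum distance, and a product of linear forms attains the bound.
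The same proof works for the twisted Segre variety of $d$ projective lines.
\end{abstract}

\section*{Introduction}

The early work on evaluation codes from quadrics, by Aubry \cite{Aubry} and Edoukou \cite{Edoukou}, deals mainly with forms of degree at most two.
For smooth quadric surfaces, higher degrees were settled by Couvreur and Duursma \cite{CD}.
The hyperbolic quadric gives tensor products of Reed--Solomon codes, whose parameters are immediate.
Their main theorem \cite[Theorem 3.10]{CD} concerns the elliptic quadric over $\F_q$: the forms of degree $s$ give an extended BCH code, which for $s<q-1$ has parameters
\[
[\,q^2+1,\ (s+1)^2,\ q^2+1-s(q+1)\,].
\]
Their proof identifies the two codes through an embedding of the projective line and a combinatorial lemma.
It then deletes two positions, takes the dimension and the minimum distance of the resulting cyclic code from Duursma and Pellikaan \cite[Proposition 12]{DP}, and restores the two positions using an action of $PSL(2,\F_{q^2})$.

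We know of no other proof of the whole theorem.
The results of Little and Schenck \cite[Section 3]{LS} give the lower bound on the distance by Hasse--Weil estimates, but only for $q$ large in terms of $s$.
Subfield subcodes of doubly extended Reed--Solomon codes were studied by Bierbrauer and Edel \cite{BE} and by Gimenez, Ruano and San-Jos\'e \cite[Section 3]{GRS}.
The latter obtain the dimension from cyclotomic cosets and traces, and give a lower bound on the distance.

In this note we show that the passage through a cyclic code can be dropped.
If all $q^2+1$ positions are kept, the dimension and the lower bound both follow from the fact that a nonzero binary form of degree $m$ has at most $m$ zeros, and a word of minimum weight can be written down.
This removes the result quoted from \cite{DP}, the puncturing argument and the group action.
The combinatorial lemma also disappears, because we leave the coordinates in factored form.
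The argument includes the degree $s=q-1$ and carries over to the higher dimensional theorem \cite[Theorem 4.7]{CD}.

The ingredients that remain are not new.
From \cite{CD} we keep the idea of extending scalars and labelling the rational points by $\P^1(\F_{q^2})$.
That paper also observes, after the theorem, that suitable unions of planes are extremal.
Counting roots is the usual argument for Reed--Solomon codes; it underlies the BCH bound \cite{MS} and the lower bound in \cite{GRS}.
Our contribution is to show that these ingredients suffice.

Section \ref{SecPre} fixes the notation.
The theorem on elliptic quadrics is proved in Section \ref{SecEll}.
Section \ref{SecHigher} treats twisted Segre varieties, and ends with a direct check that the codes are extensions of BCH codes.

\section{Prerequisites}\label{SecPre}

Throughout, $d\geq 2$ and $0\leq s\leq q-1$ are integers, and
\[
K:=\F_{q^d},\qquad \nu:=1+q+\cdots+q^{d-1},\qquad m:=s\nu\leq q^d-1 .
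\]

\subsection{The codes}

As in \cite{CD}, a projective point is always represented by the vector whose first nonzero entry is $1$, and forms are evaluated at this vector.
Thus a point $(x:y)$ of $\P^1(K)$ is either $(1:t)$ with $t\in K$, or $(0:1)$.

For a variety $X\subset\P^r$ over $\F_q$, the code $C_X(s)$ consists of the words $(f(P))_{P\in X(\F_q)}$, where $f\in\F_q[x_0,\ldots,x_r]$ is a form of degree $s$.
A change of coordinates over $\F_q$ only permutes and rescales the positions, so it preserves the parameters.

\begin{defn}[{\cite[Definitions 3.4 and 4.6]{CD}}]\label{DefB}
The code $B^{ext}(s)$ is the $K$--span of the evaluations at $\P^1(K)$ of the monomials
\begin{equation}\label{Monomials}
\prod_{j=0}^{d-1}\bigl(x^{i_j}y^{s-i_j}\bigr)^{q^j},\qquad 0\leq i_0,\ldots,i_{d-1}\leq s .
\end{equation}
Its words with entries in $\F_q$ form the \emph{extended BCH code} $B_0^{ext}(s)$.
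\end{defn}

The monomials (\ref{Monomials}) have degree $m$.
They are distinct, because the $i_j$ are the digits in base $q$ of the exponent of $x$.

\subsection{Three elementary facts}

\begin{enumerate}
\item[(A)] If $KC\subset K^n$ is the $K$--span of a linear code $C\subset\F_q^n$, then $\dim_K KC=\dim_{\F_q}C$ and $KC\cap\F_q^n=C$.
Both are clear from a generator matrix of $C$ in reduced echelon form.
\item[(B)] A nonzero binary form of degree $m$ has at most $m$ zeros in $\P^1(K)$.
\item[(C)] The norm $t\mapsto t^{\nu}$ takes each value in $\F_q^\times$ exactly $\nu$ times on $K$, since $K^\times$ is cyclic of order $(q-1)\nu$.
\end{enumerate}

\section{Codes from elliptic quadrics}\label{SecEll}

In this section $d=2$, so that $m=s(q+1)$.
The elliptic quadric $\E\subset\P^3$ is taken in its standard form $x_0x_3=Q(x_1,x_2)$, where $Q$ is an irreducible quadratic form over $\F_q$.

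\subsection{The rational points}

By (C), the leading coefficient of $Q$ is a norm $\alpha^{q+1}$.
Hence $Q=\ell\bar\ell$, where $\ell=\alpha(x_1+wx_2)$ and $\bar\ell=\alpha^q(x_1+w^qx_2)$ for some $w\in K\setminus\F_q$.
The forms $x_0,\ell,\bar\ell,x_3$ are a basis of the linear forms over $K$, and $\ell$ maps $\F_q^2$ bijectively onto $K$.

The rational points of $\E$ are $(0:0:0:1)$ and the points $(1:u:v:Q(u,v))$ with $u,v\in\F_q$.
Give them the labels $(0:1)$ and $(1:\ell(u,v))$ respectively.
This is a bijection with $\P^1(K)$, and at the point labelled $(x:y)$ we have
\begin{equation}\label{Values}
(x_0,\ \ell,\ \bar\ell,\ x_3)=(x\cdot x^q,\ \ y\cdot x^q,\ \ x\cdot y^q,\ \ y\cdot y^q).
\end{equation}

\subsection{The parameters}

\begin{thm}\label{Main}
Let $0\leq s\leq q-1$.
The code $C_\E(s)$ is permutation equivalent to $B_0^{ext}(s)$, and its parameters are $[q^2+1,\,(s+1)^2,\,q^2+1-s(q+1)]$.
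\end{thm}

\begin{proof}
Index the positions by their labels.
The space $KC_\E(s)$ is spanned by the evaluations of the products of $s$ forms taken from $x_0,\ell,\bar\ell,x_3$.
By (\ref{Values}), such a product amounts to a choice of $s$ factors from $\{x,y\}$ and an independent choice of $s$ factors from $\{x^q,y^q\}$.
These choices give exactly the monomials (\ref{Monomials}).
So $KC_\E(s)=B^{ext}(s)$, and $C_\E(s)=B_0^{ext}(s)$ by (A).

A nontrivial linear combination of these $(s+1)^2$ distinct monomials is a nonzero form of degree $m$.
By (B), its evaluation has weight at least $q^2+1-m>0$.
Hence the minimum distance is at least $q^2+1-m$ and, by (A), the dimension is $(s+1)^2$.

Finally, take distinct $c_1,\ldots,c_s\in\F_q^\times$.
The form $\prod_i(x_3-c_ix_0)$ has the value $1$ at the position $(0:1)$ and the value $\prod_i(t^{q+1}-c_i)$ at the position $(1:t)$.
By (C) it has exactly $s(q+1)=m$ zeros, so the bound is attained.
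\end{proof}

The point count of \cite[Corollary 3.13]{CD} follows.

\begin{cor}
If a surface of degree $s$ over $\F_q$ does not contain $\E$, it passes through at most $s(q+1)$ rational points of $\E$.
\end{cor}

\begin{proof}
The forms of degree $s$ modulo the equation of $\E$ make up a space of dimension $\binom{s+3}{3}-\binom{s+1}{3}=(s+1)^2$.
This is the dimension of $C_\E(s)$, so evaluation is injective on that space.
The equation of the surface therefore gives a nonzero word, which has at most $s(q+1)$ zeros.
\end{proof}

\section{Twisted Segre varieties}\label{SecHigher}

Now let $d\geq 2$ be arbitrary and put $r:=2^d-1$.
The only additional work is to define the variety and to list its rational points.

\subsection{The variety and its rational points}

Let $\Omega:=\{0,\ldots,d-1\}$, with addition modulo $d$, and let $\alpha_1,\ldots,\alpha_d$ be a basis of $K$ over $\F_q$.
In $K[u_1,\ldots,u_d]$, set
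\[
\ell_j:=\alpha_1^{q^j}u_1+\cdots+\alpha_d^{q^j}u_d\quad(j\in\Omega),
\qquad
\ell_J:=\prod_{j\in J}\ell_j\quad(J\subset\Omega).
\]
The Moore matrix $(\alpha_i^{q^j})$ of a basis is invertible.
So the $\ell_j$ are independent variables and the $2^d$ products $\ell_J$ are linearly independent.

Conjugation, which raises all coefficients to the power $q$, sends $\ell_J$ to $\ell_{J+1}$.
It preserves the span of the $\ell_J$ of any given degree, and therefore fixes the reduced echelon basis of that span.
We may thus choose a basis $p_0,\ldots,p_r$ of the span of all the $\ell_J$ which consists of homogeneous polynomials over $\F_q$, with $p_0=1$ and $p_r=\ell_\Omega$.

\begin{defn}
The \emph{twisted Segre variety} $\E\subset\P^r$ is the closure of the image of the map $u\mapsto(p_0(u):\cdots:p_r(u))$.
\end{defn}

This is the variety of \cite[Definition 4.2]{CD}, normalised as in Examples 4.3 and 4.4 there.
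Any other basis defined over $\F_q$ amounts to a change of coordinates over $\F_q$.

Let $z_J$ be the unique linear form over $K$ with $z_J(p_0,\ldots,p_r)=\ell_J$.
The $z_J$ are a basis of the linear forms on $\P^r$, and in these coordinates $\E$ is the Segre variety of $d$ lines.
By uniqueness, the conjugate of $z_J$ is $z_{J+1}$, and $z_\emptyset=x_0$, $z_\Omega=x_r$.
By homogeneity, $z_\Omega$ is the only $z_J$ which involves $x_r$.

\begin{lem}\label{Points}
The rational points of $\E$ can be labelled bijectively by $\P^1(K)$ in such a way that, at the point labelled $(x:y)$,
\begin{equation}\label{Valuesd}
z_J=\prod_{j\notin J}x^{q^j}\prod_{j\in J}y^{q^j}\qquad\text{for all }J\subset\Omega .
\end{equation}
\end{lem}

\begin{proof}
Let $P\in\E(\F_q)$.
Since $P$ is rational and lies on the Segre variety, we have
\[
z_{J+1}(P)=z_J(P)^q
\qquad\text{and}\qquad
z_J(P)=\prod_{j\notin J}a_j\prod_{j\in J}b_j
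\]
for some nonzero pairs $(a_j,b_j)$ over $\overline{\F}_q$.
In particular $x_0(P)=\prod_j a_j$.

Suppose that $x_0(P)=1$, and put $t:=z_{\{0\}}(P)\in K$.
Then $b_j/a_j=z_{\{j\}}(P)=t^{q^j}$, so $z_J(P)=\prod_{j\in J}t^{q^j}$.
Thus $t$ determines $P$, and we give $P$ the label $(1:t)$.
Every $t\in K$ occurs: write $t=\sum\alpha_iu_i$ with $u\in\F_q^d$ and take $P=(p_0(u):\cdots:p_r(u))$.

Suppose that $x_0(P)=0$.
Then some $a_j$ is zero, so $z_J(P)=0$ whenever $J$ omits this $j$.
Every $J\neq\Omega$ has a translate which omits $j$, so $z_J(P)=0$ for all $J\neq\Omega$.
Hence $P=(0:\cdots:0:1)$.
This point does lie on $\E$ (take all $a_j=0$), and we give it the label $(0:1)$.
\end{proof}

\subsection{The parameters}

\begin{thm}\label{Maind}
Let $0\leq s\leq q-1$.
The code $C_\E(s)$ is permutation equivalent to $B_0^{ext}(s)$, and its parameters are $[q^d+1,\,(s+1)^d,\,q^d+1-s(q^d-1)/(q-1)]$.
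\end{thm}

\begin{proof}
The space $KC_\E(s)$ is spanned by the evaluations of the products $z_{J_1}\cdots z_{J_s}$.
By (\ref{Valuesd}), such a product evaluates as the monomial (\ref{Monomials}) in which $i_j$ counts the sets $J_1,\ldots,J_s$ that omit $j$.
Membership can be chosen independently for each $j$, so all these monomials occur.
Hence $KC_\E(s)=B^{ext}(s)$, and $C_\E(s)=B_0^{ext}(s)$ by (A).

By (B), a nontrivial linear combination of the $(s+1)^d$ monomials gives a word of weight at least $q^d+1-m>0$.
With (A), this yields the dimension and the lower bound on the distance.

For distinct $c_1,\ldots,c_s\in\F_q^\times$, the form $\prod_i(x_r-c_ix_0)$ has the value $1$ at $(0:1)$ and the value $\prod_i(t^\nu-c_i)$ at $(1:t)$.
By (C) it has exactly $s\nu=m$ zeros.
\end{proof}

\subsubsection*{About the BCH structure of $B_0^{ext}(s)$}

The name of $B_0^{ext}(s)$ is justified in \cite{CD} by a reference to \cite[Proposition 12]{DP}.
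The proofs above do not use this property.
So that nothing is left to a citation, we verify it by the standard argument on cyclotomic cosets.

\begin{prop}
Let $s\leq q-2$ and $n:=q^d-1$.
Deleting the positions $(1:0)$ and $(0:1)$ from $B_0^{ext}(s)$ gives the narrow-sense BCH code over $\F_q$ of length $n$ and designed distance $n-m$.
\end{prop}

\begin{proof}
A word indexed by $K^\times$ is $(g(t))_t$ for a unique polynomial $g=\sum_{e=0}^{n-1}g_eT^e$ over $K$, and $\sum_t g(t)t^k=-g_{n-k}$ for $1\leq k\leq n$.
The BCH code is defined by the vanishing of these sums for $1\leq k<n-m$.
It therefore consists of the words over $\F_q$ with $\deg g\leq m$, and it contains the punctured code.

Conversely, take such a word.
From $g^q\equiv g \pmod{T^n-1}$ we get $g_{qe \bmod n}=g_e^{\,q}$, and multiplication by $q$ modulo $n$ rotates the $d$ digits of $e$ in base $q$.
If an exponent of $g$ had a digit larger than $s$, rotating that digit to the top would give an exponent at least $(s+1)q^{d-1}>m$.
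So $x^mg(y/x)$ is a combination of the monomials (\ref{Monomials}).
Its values at the two deleted positions are $g_0$ and $g_m$.
These lie in $\F_q$, because rotation fixes $0$ and $m$.
Thus the word extends to a word of $B_0^{ext}(s)$.
\end{proof}

\end{document}
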